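\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\bt}{\mathfrak t}
\newcommand{\eps}{\varepsilon}
\newcommand{\Diff}{\operatorname{Diff}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Green's formulas for wedge differential operators}
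\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Green's formula for elliptic wedge differential operators of any order. Nothing is assumed about the indicial roots: they may vary along the edge, branch, and cross the lines that bound the critical strip. Witt's theorem on cone operators is the case of a zero-dimensional edge. The formula determines the boundary form completely if the normal family of the formal adjoint is injective on its minimal domain. This injectivity condition is also necessary and sufficient for a minimal domain to be characterized by decay alone. Two examples show that, for a general elliptic wedge operator, the asymptotic coefficients do not determine the boundary form.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The main result}

Let $X$ be a compact $C^\infty$--manifold whose boundary fibres over a closed manifold $Y$, the \emph{edge}, of dimension $d\ge0$, with closed fibre $Z$. Over a coordinate ball $U\subset Y$, a collar of $\partial X$ has the form $[0,1]\times U\times Z$. A \emph{wedge differential operator} of order $\mu\ge1$ is a differential operator $A$ on the interior $X^\circ$, acting between sections of Hermitian vector bundles, that is given there by
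\begin{equation}\label{op}
 A=t^{-\mu}P,\qquad P=\sum_{j+|\alpha|\le\mu}a_{j\alpha}(t,y)(t\partial_t)^j(tD_y)^\alpha,
\end{equation}
with $a_{j\alpha}\in C^\infty([0,1]\times U;\Diff^{\mu-j-|\alpha|}(Z))$. We always assume that $A$ is \emph{elliptic}. This means that $A$ is elliptic on $X^\circ$ and that, up to $t=0$, $P$ is an elliptic combination of $t\partial_t$, $tD_y$, and the derivatives along $Z$. Cone operators are the case $d=0$. Ordinary elliptic operators on a manifold with boundary belong to the case where $Z$ is a point.

The space $L^2$ is formed with $t^{-1}$ times a smooth positive density. Other power weights reduce to this one by conjugating $A$ with a power of $t$. Let $A^*$ be the formal adjoint, let $D(A_{\max})=\{u\in L^2\mid Au\in L^2\}$, and let $D(A_{\min})$ be the graph closure of $C_c^\infty(X^\circ)$. We wish to compute the \emph{boundary sesquilinear form}
\[
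 [u,v]_A=(Au,v)-(u,A^*v),\qquad u\in D(A_{\max}),\ v\in D(A^*_{\max}).
\]

For $d=0$ this was done by \textsc{Witt} \cite[Theorem 1.1]{Wi}. In that case $D(A_{\max})/D(A_{\min})$ is a finite-dimensional space of sums of terms $t^p\log^kt$, and the nilpotent operator $T=-\partial/\partial\log t$ acts on it by differentiating only the logarithms. Witt showed that each Jordan basis $\{T^a\Phi_i\mid 0\le a<m_i\}$ has a unique conjugate Jordan basis $\{T^b\Psi_j\}$ for $A^*$ such that
\begin{equation}\label{witt}
 [T^a\Phi_i,T^b\Psi_j]_A=(-1)^{b+1}\delta_{ij}\,\delta_{a+b,m_i-1}.
\end{equation}
For $d>0$ the quotient is in general infinite-dimensional, the coefficients are distributions on $Y$, and the exponents depend on $y$.

The \emph{indicial family} and the \emph{normal family} of $A$ are
\[
 P_0(y,z)=\sum_ja_{j0}(0,y)z^j,\qquad
 P_\wedge(y,\eta)=\sum_{j,\alpha}a_{j\alpha}(0,y)(t\partial_t)^j(t\eta)^\alpha .
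\]
The \emph{indicial roots} at $y$ are the $z\in\C$ for which $P_0(y,z)$ is not invertible. They correspond to the behaviour $t^z$, and the critical strip is $0<\Re z<\mu$. We say that $A$ satisfies \emph{condition} (N) if the following holds:
\begin{itemize}
\item[(N)] For all $y$ and all $\eta\ne0$, the equation $P_\wedge(y,\eta)w=0$ has no solution $w\neq0$ with $t^{-\gamma}w\in L^2(\R_+\times Z)$ for all $0\le\gamma<\mu$.
\end{itemize}
This is the injectivity of the normal family on its minimal domain, cf.\ \cite{GKM,GM}. It is void for cone operators, and it holds for ordinary elliptic operators with the unweighted $L^2$--space.

The formula is stated in \emph{charts} $(y_0,r,U)$. Here $y_0\in Y$ is arbitrary, $r>0$ is any sufficiently small number, and $U$ is a small ball around $y_0$; see Definition~\ref{chart}. Let $m$ be the number of indicial roots at $y_0$ in $0<\Re z\le\mu$, counted with multiplicity. Frobenius' method yields operators $\Phi_1,\dots,\Phi_m$ such that $\Phi_if$ is a truncated formal solution of $Au=0$ with coefficient $f(y)$; see \eqref{Phi}. If $f\in C_c^\infty(U)$ and $\omega(t)$ is a cut-off function, then $\omega\Phi_if\in D(A_{\max})$.

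The same method applies to $A^*$ and its roots in $0\le\Re z<\mu$. Finite sums of the resulting operators, composed with differential operators on $U$, are called \emph{singular operators of} $A^*$. The operator $T$ has a natural meaning in each chart; see \eqref{T}. Remainders $O(t^\gamma)$ are understood distributionally in $y$; see Section~\ref{nota}.

\begin{theorem}\label{main}
Let $A$ be an elliptic wedge differential operator of order $\mu$.

\textup{(a)} In each chart there are singular operators $\Psi_1,\dots,\Psi_m$ of $A^*$, unique up to $O(t^{\mu-2r})$, such that
\begin{equation}\label{conj}
 [\omega\Phi_if,\omega\Psi_j\psi]_A=\delta_{ij}(f,\psi),\qquad f\in C_c^\infty(U),\ \psi\in\cD'(U).
\end{equation}
Every $v\in D(A^*_{\max})$ has a unique expansion
\[
 v=\sum_{j=1}^m\Psi_j(\tau_jv)+O(t^{\mu-2r})\quad\text{over }U,\qquad \tau_jv\in\cD'(U),
\]
and Green's formula holds:
\begin{equation}\label{green}
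 \Bigl[\,\omega\sum_{i=1}^m\Phi_if_i,\,v\Bigr]_A=\sum_{i=1}^m(f_i,\tau_iv),\qquad f_i\in C_c^\infty(U).
\end{equation}

\textup{(b)} $T$ is skew-adjoint: $[\omega T\Phi_if,\omega\Psi_j\psi]_A+[\omega\Phi_if,\omega T\Psi_j\psi]_A=0$.

\textup{(c)} Assume that $A^*$ satisfies \textup{(N)}, or else that $\mu=1$ and $A$ has no indicial root on the line $\Re z=0$. Then the sections $\omega\Phi_if$, taken from all charts, span a dense subspace of $D(A_{\max})/D(A_{\min})$. Moreover, $v\in D(A^*_{\max})$ belongs to $D(A^*_{\min})$ if and only if all its traces $\tau_jv$ vanish.
\end{theorem}

In the situation of (c), therefore, \eqref{green} determines $[\;,\,]_A$ by continuity. The main difficulty lies in the following description of the minimal domain. Put $t^{\mu-0}L^2=\bigcap_{\gamma<\mu}t^\gamma L^2$.

\begin{theorem}\label{min}
Let $A$ be an elliptic wedge differential operator of order $\mu$.

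\textup{(a)} $D(A_{\max})\cap t^{\mu-0}L^2\subseteq D(A_{\min})$.

\textup{(b)} Equality holds if and only if $A$ satisfies \textup{(N)}.
\end{theorem}

\begin{corollary}\label{cor}
\textup{(a)} For $d=0$, Theorem~\ref{main} contains Witt's theorem \eqref{witt}.

\textup{(b)} If $A^*$ satisfies \textup{(N)}, then $A_{\min}=A_{\max}$ if and only if $A$ has no indicial root, at any $y\in Y$, in the open strip $0<\Re z<\mu$.
\end{corollary}

One would like to have Theorem~\ref{main}\,(c) under ellipticity alone, as in the cone case. This is impossible.

\begin{theorem}\label{counter}
\textup{(a)} There is a scalar, formally self-adjoint, elliptic wedge operator of order $2$ that has no indicial root in the closed strip $0\le\Re z\le2$ and is not essentially self-adjoint.

\textup{(b)} There are an elliptic wedge operator $A$ of order $1$ and a section $v\in D(A^*_{\max})\setminus D(A^*_{\min})$ all of whose traces vanish.
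\end{theorem}

\subsection{Description of the content}

Section~\ref{s2} constructs the formal solutions and the expansions. Section~\ref{s3} evaluates the boundary form as a contour integral and proves parts (a) and (b) of Theorem~\ref{main}. Section~\ref{s4} treats the minimal domain. Its main tool is a scalar convolution in $\log t$ that removes the indicial roots near the line $\Re z=\mu$ at bounded cost, uniformly in $y$. Section~\ref{s5} proves Theorem~\ref{counter}.

We now compare with earlier work. For cones, the boundary form was analysed by \textsc{Gil--Mendoza} \cite{GM} and \textsc{Witt} \cite{Wi}, and Theorem~\ref{min} for $d=0$ is in \cite{GM}. For $d>0$, the closest work is that of \textsc{Krainer--Mendoza} \cite{KM2}. They construct a trace map and a theory of boundary problems for operators of order one with variable roots. They assume that no root lies on either line bounding the strip and that, in our terms, $A$ and $A^*$ satisfy (N). Higher orders are left there for future work. In \cite{KM3} they describe the Friedrichs domain of semibounded operators of order two, again with no roots on the critical lines.

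\textsc{Mazzeo} \cite{Ma} and \textsc{Mazzeo--Vertman} \cite{MV} obtain weak expansions and boundary problems in any order, for constant roots. \textsc{Gil--Krainer--Mendoza} \cite{GKM} prove $D(A_{\min})=t^\mu H^\mu_e$ when (N) holds and no root lies on $\Re z=\mu$. For criteria related to Corollary~\ref{cor}\,(b), see \textsc{Albin--Rochon--Sher} \cite{ARS}. Theorems~\ref{main} and~\ref{min} remove the restrictions on the order and on the roots. We do not, however, identify the range of the traces with a Sobolev space or discuss Fredholm boundary conditions, questions that \cite{KM2,KM3,MV} address in their settings.

Several ingredients are borrowed. The use of contour integrals for branching exponents goes back to \textsc{Schulze} \cite{Sch} and \textsc{Costabel--Dauge} \cite{CD}. Lemma~\ref{division} and the pairing \eqref{b} are a version of the kernel bundle of \cite{KM1}. The operators $\bt_l$ below are the inverse Mellin symbols used in \cite{Wi}. The first example transplants to the edge the failure of essential self-adjointness of $D_y\,y\,D_y$, for which see \textsc{Colin de Verdi\`ere--Le Bihan} \cite{CL}.

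\subsection{Notation}\label{nota}

We also collect here the standard facts that will be used.

$\bullet$\enspace The cut-off function $\omega$ equals $1$ for $t\le1/2$ and $0$ for $t\ge3/4$. Bundles are suppressed. Over $U$ we identify them isometrically with pull-backs from $Z$. After multiplying sections by a smooth positive function, the density is the product of $t^{-1}dt\,dy$ and a density on $Z$. We write $A^*=t^{-\mu}Q$, so that
\[
 Q_0(y,\zeta)=P_0(y,\mu-\bar\zeta)^*.
\]
The symbol $P_0$ also stands for the operator $P_0(y,t\partial_t)$. The difference $P-P_0$ is a finite sum of terms
\begin{equation}\label{rest}
 t\,a(t,y)D_y^\beta(t\partial_t)^j(tD_y)^\alpha,\qquad|\beta|\le1,
\end{equation}
with $a$ smooth and $\Diff^{\mu-j-|\alpha|-|\beta|}(Z)$--valued. The Mellin transform is $\hat w(z)=\int_0^\infty t^{-z}w\,dt/t$.

$\bullet$\enspace $H^k_e$ is the Sobolev space defined by $t\partial_t$, $tD_y$, and the derivatives along $Z$. It contains $C_c^\infty$ densely, so $t^\mu H^\mu_e\subseteq D(A_{\min})$. The space $H^k_b$ is $H^k(\R\times Z)$ in the variable $s=-\log t$. The space $\cK^\gamma$ on $\R_+\times Z$ is defined by $t^{k-\gamma}(t\partial_t)^jw\in L^2(dt/t;H^l(Z))$ for $j+k+l\le\mu$.

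Interior elliptic estimates on the sets $\{c<t<2c,\ |y-y'|<c\}\times Z$, rescaled to $c=1$, give the following implications together with the corresponding estimates (cf.\ \cite{Ma}):
\begin{equation}\label{ell}
 u,\,Pu\in t^\gamma L^2\ \Rightarrow\ u\in t^\gamma H_e^\mu;\qquad
 w,\,P_\wedge(y,\eta)w\in t^\gamma L^2\ \Rightarrow\ w\in\cK^\gamma .
\end{equation}
In the second one $|\eta|=1$, and the estimates are applied to $e^{iy\eta}w$.

$\bullet$\enspace $H^\mu_z(Z)$ is $H^\mu(Z)$ with the norm $\sum_j\langle z\rangle^j\|\cdot\|_{H^{\mu-j}}$. By parameter-dependent ellipticity, $P_0(y,z)^{-1}\colon L^2(Z)\to H^\mu_z(Z)$ exists and is bounded, with all its $y$--derivatives, when $\Re z$ is bounded and $|\Im z|$ is large. For fixed $y$ it is meromorphic in $z$, with principal parts of finite rank.

$\bullet$\enspace For a Hilbert space $\cX$, let $H_y^\sigma(\cX)=H^\sigma(\R^d;\cX)$. For $0<\sigma<1/2$, an operator-valued function $b(y)$ acts on $H_y^{\pm\sigma}$ with norm at most $C\|b\|_{C^{2\sigma}}$. This follows from the double-integral norm of $H^\sigma$ and duality.

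Let $J_\lambda$ be a compactly supported mollifier in $y$ at scale $1/\lambda$. For smooth operator-valued $a(y)$ and $0\le\sigma\le1$, Friedrichs' lemma and interpolation give
\begin{equation}\label{fried}
 \|J_\lambda\|_{H^{-\sigma}_y\to L^2_y}\le C\lambda^\sigma,\qquad
 \|[a,J_\lambda]\|_{H^{-\sigma}_y\to L^2_y}\le C\lambda^{\sigma-1}.
\end{equation}

$\bullet$\enspace $\cW^{k,\gamma}$ consists of the distributions $w$ on $\R_+\times U\times Z$ that vanish for $t\ge1$ and have the following property: for each $\chi\in C_c^\infty(U)$ there is an $M$ with $\chi w\in H_y^{-M}(t^\gamma H^k_b)$. We write $w=O(t^\gamma)$ if $\omega w\in\cW^{\mu,\gamma}$.

Let $u$ be smooth, with compact support in $y\in U$, vanishing for $t\ge1$, and bounded by $Ct^\beta$ together with all derivatives in $t\partial_t$, $D_y$, and along $Z$. Then $(u,w)$ is defined for $w\in\cW^{0,\gamma}$ if $\beta+\gamma>0$. This gives the meaning of \eqref{conj}. Cutting off $u$ near $t=0$ shows that
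\begin{equation}\label{parts}
 (Au,w)=(u,A^*w)\qquad\text{if }w\in\cW^{\mu,\gamma},\ \beta+\gamma>\mu .
\end{equation}

\section{Asymptotics with variable exponents}\label{s2}

\subsection{Charts}

Fix $y_0\in Y$ and a trivialization near $y_0$. Let $S$ be the finite set of indicial roots at $y_0$ with $-\mu-1\le\Re z\le2\mu+1$. The corresponding set for $A^*$ is $S^*=\{\mu-\bar p\mid p\in S\}$. Take $0<r<1/10$ so small that
\begin{itemize}
\item distinct points of $S+\Z$ are more than $4r$ apart,
\item for $p\in S$, $\Re p$ is an integer or has distance more than $5r$ from $\Z$.
\end{itemize}
Let $D_p$ be the disc of radius $r$ about $p$. Let $\cO_p$ and $\cO_p^\mu$ be the Hardy spaces $H^2$ of $D_p$ with values in $L^2(Z)$ and $H^\mu(Z)$, respectively.

Let $p\in S$ with $0\le\Re p\le\mu$. The principal parts at $p$ of the functions $P_0(y_0,z)^{-1}h(z)$, $h\in\cO_p$, form a finite-dimensional space. Its dimension is the multiplicity of $p$. Fix polynomials $h_i(z)$ with coefficients in $C^\infty(Z)$ that give a basis of this space.

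\begin{lemma}\label{division}
For $y$ near $y_0$ we have $\cO_p=\operatorname{span}\{h_i\}\oplus P_0(y,\cdot)\cO_p^\mu$, and the decomposition depends smoothly on $y$. There is a monic polynomial $\Delta_p(y,z)$ in $z$, smooth in $y$, such that $\Delta_pP_0^{-1}$ is holomorphic in $D_p$ and smooth in $y$.
\end{lemma}

\begin{proof}
The bounded map $(c,g)\mapsto\sum c_ih_i+P_0(y,\cdot)g$ depends smoothly on $y$ and is bijective at $y_0$. Hence it has a smooth inverse near $y_0$. Multiplication by $z$ acts on $\cO_p/P_0(y,\cdot)\cO^\mu_p$ by a matrix that is smooth in $y$. Let $\Delta_p$ be its characteristic polynomial. By the Cayley--Hamilton theorem, $\Delta_p\cO_p\subseteq P_0(y,\cdot)\cO_p^\mu$, so $\Delta_pP_0^{-1}$ is holomorphic in $D_p$. It is smooth in $y$ on $\partial D_p$, and hence inside by Cauchy's formula.
\end{proof}

The polynomials chosen in the same way for $A^*$ are denoted by $k_j$.

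\begin{definition}\label{chart}
The triple $(y_0,r,U)$ is a \emph{chart} if $r$ is as above and the ball $U$ about $y_0$ is so small that, on a neighbourhood of $\overline U$, Lemma~\ref{division} holds for $A$ and $A^*$ and all indicial roots with $-\mu\le\Re z\le2\mu$ lie within $r/2$ of $S$.
\end{definition}

A chart for $A$ is also a chart for $A^*$.

\subsection{Formal solutions}

Write $P=\sum_{j<\mu}t^jP_j(t\partial_t)+t^\mu P'$. Here $P_j(z)$ is a polynomial whose values are differential operators on $U\times Z$, and $P'$ is a differential operator in $t\partial_t$, $D_y$, and along $Z$ with smooth coefficients. Put
\[
 \bt_0(z)=P_0(z)^{-1},\qquad
 \bt_l(z)=-P_0(z+l)^{-1}\sum_{j=1}^lP_j(z+l-j)\,\bt_{l-j}(z)
\]
for $0<l<\mu$. Each $\bt_l(z)$ is a differential operator in $y$ whose coefficients are operators on $C^\infty(Z)$.

Let $p\in S$ with $0\le\Re p\le\mu$, let $h$ be a polynomial with coefficients in $C^\infty(Z)$, and let $f\in\cD'(U)$. Define
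\begin{equation}\label{Phi}
 \Phi_hf=\frac1{2\pi i}\oint_{\partial D_p}u(z)\,dz,\qquad
 u(z)=\sum_{l<\mu}t^{z+l}\,\bt_l(z)\bigl(fh(z)\bigr).
\end{equation}
The root $p$ is regarded as part of the datum $h$. By the recursion,
\begin{equation}\label{frob}
 A\bigl(\omega u(z)\bigr)=\omega t^{z-\mu}fh(z)+E(z),
\end{equation}
where $t^{-z}E(z)$ is smooth in $t$ up to $t=0$. Both $u(z)$ and $E(z)$ are holomorphic wherever the $\bt_l(z)$ are defined.

The first term in \eqref{frob} is entire, so it integrates to zero over $\partial D_p$. Consequently $\omega\Phi_hf$ and $A\omega\Phi_hf$ lie in $\cW^{k,\gamma}$ for all $k$ and all $\gamma<\Re p-r$. If $\Re p>0$ and $f\in C_c^\infty(U)$, both are bounded by $Ct^{4r}$, with all derivatives in $t\partial_t$, $D_y$, and along $Z$. In particular, $\omega\Phi_hf\in D(A_{\max})$.

We have $\Phi_hf=\sum_lt^{p+l}u_l(\log t)$ with entire functions $u_l$ of exponential type at most $r$. Such a decomposition is unique, also for sums over several $p$, because the discs about the points of $S+\Z$ are disjoint. Let $T$ apply $-\partial/\partial\log t$ to each $u_l$. In other words,
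\begin{equation}\label{T}
 T\Phi_h=\Phi_{(p-z)h}.
\end{equation}

Let $h_1,\dots,h_m$ be all the polynomials fixed above for the roots in $0<\Re p\le\mu$, let $p_i$ be the root belonging to $h_i$, and set $\Phi_i=\Phi_{h_i}$. For $A^*$ we write $\bt_l^*$ and $\Psi_k$ in place of $\bt_l$ and $\Phi_h$, and we use the roots $q\in S^*$ with $0\le\Re q<\mu$.

\subsection{Expansions}

\begin{proposition}\label{expand}
If $w\in\cW^{\mu,-2r}$ and $A^*w\in\cW^{0,-2r}$, then there are $\psi_j\in\cD'(U)$ such that $w-\omega\sum_j\Psi_{k_j}\psi_j\in\cW^{\mu,\mu-2r}$.
\end{proposition}

\begin{proof}
Put $\gamma_l=l-2r$. Suppose that $w\in\cW^{\mu,\gamma_l}$ for some $0\le l<\mu$ and that $Qw\in\cW^{0,\gamma_\mu}$. For $l=0$ this is the hypothesis. By \eqref{rest}, $g=Q_0w$ lies in $\cW^{0,\gamma_{l+1}}$.

The following construction of the $\psi_j$ from $g$ commutes with multiplication by functions of $y$, so it may be carried out after localizing in $U$. We have $\hat w=Q_0^{-1}\hat g$ on $\Re z=\gamma_l$. Neither this line nor $\Re z=\gamma_{l+1}$ meets a disc $D_q$. Shifting the contour in the inversion formula gives
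\[
 w=w'-\sum_{l\le\Re q<l+1}\frac1{2\pi i}\oint_{\partial D_q}t^zQ_0(z)^{-1}\hat g(z)\,dz,
 \qquad w'\in H_y^{-M}(t^{\gamma_{l+1}}H^\mu_b).
\]
On $D_q$, the function $\hat g$ belongs to $H_y^{-M}(\cO_q)$. Lemma~\ref{division} therefore gives $-\hat g=\sum\psi_jk_j+Q_0g'$ with distributions $\psi_j$ and holomorphic $g'$. The function $g'$ does not contribute to the integral. What remains is the leading term of $\sum\Psi_{k_j}\psi_j$.

The other terms of this sum carry an extra factor $t$, so they are $O(t^{\gamma_{l+1}})$. Also $Q\omega\Psi_{k_j}\psi_j\in\cW^{0,\gamma_\mu}$ by \eqref{frob}. Hence $w-\omega\sum\Psi_{k_j}\psi_j$ satisfies our assumption with $l+1$ in place of $l$. After $\mu$ steps the proof is complete.
\end{proof}

\section{The boundary sesquilinear form}\label{s3}

\begin{proposition}\label{pair}
Let $h$ belong to $p\in S$ with $0<\Re p\le\mu$, and let $k$ belong to $q\in S^*$ with $0\le\Re q<\mu$. Let $f\in C_c^\infty(U)$, $\psi\in\cD'(U)$, and $l=\mu-p-\bar q$. If $l\notin\N_0$, then $[\omega\Phi_hf,\omega\Psi_k\psi]_A=0$. If $l\in\N_0$, then
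\begin{equation}\label{res}
 [\omega\Phi_hf,\omega\Psi_k\psi]_A
 =\frac1{2\pi i}\oint_{\partial D_p}\bigl(fh(z),\,\bt^*_l(\zeta)(\psi k(\zeta))\bigr)\,dz,
 \qquad\zeta=\mu-l-\bar z,
\end{equation}
where the scalar product is taken over $U\times Z$.
\end{proposition}

\begin{proof}
Put $w=\omega\Psi_k\psi$ and $\psi_j(\zeta)=\bt_j^*(\zeta)(\psi k(\zeta))$. Let $\Omega$ be the strip $3r<\Re z<\mu+1$ with the closed discs of radius $3r/4$ about the points of $S+\Z$ removed. It is connected and contains $\partial D_p$. With the notation of \eqref{frob}, the function
\[
 \rho(z)=(E(z),w)-(\omega u(z),A^*w)
\]
is holomorphic in $\Omega$, and $[\omega\Phi_hf,w]_A=\frac1{2\pi i}\oint_{\partial D_p}\rho\,dz$.

For $\Re z>\mu+2r$, \eqref{parts} gives $\rho(z)=-(\omega t^{z-\mu}fh(z),w)$. Insert the definition of $w$, with the contour shrunk to radius $2r/3$. This yields
\[
 \rho(z)=-\sum_{j<\mu}\frac1{2\pi i}\oint_{|\xi-\bar q|=2r/3}
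 \bigl(fh(z),\psi_j(\bar\xi)\bigr)\,\Gamma(z-\mu+j+\xi)\,d\xi .
\]
Here $\Gamma(z)=\int_0^1\omega^2t^z\,dt/t$, which is $1/z$ plus an entire function. The right-hand side is holomorphic in $\Omega$, so the identity holds throughout $\Omega$.

Now integrate over $z\in\partial D_p$. The pole $z=\mu-j-\xi$ lies in $D_p$ if $j=l$, and outside $\overline{D_p}$ otherwise. Note that $\Re l<\mu$. Cauchy's formula and the substitution $z=\mu-l-\xi$ give the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,(a), (b)]
\textbf{Step 1.}\enspace For $l=0$, the right-hand side of \eqref{res} is $\int_Ub_y(h,k)f\bar\psi\,dy$, where
\begin{equation}\label{b}
 b_y(h,k)=\frac1{2\pi i}\oint_{\partial D_p}\bigl(P_0(y,z)^{-1}h(z),k(\mu-\bar z)\bigr)_{L^2(Z)}\,dz .
\end{equation}
This form is defined on $\cO_p\times\cO_q$. It vanishes for all $k$ exactly when $P_0^{-1}h$ has no Fourier coefficients of negative index on $\partial D_p$, that is, when $h\in P_0\cO^\mu_p$. Likewise, it vanishes for all $h$ exactly when $k\in Q_0\cO_q^\mu$. By Lemma~\ref{division}, the matrix $(b_y(h_i,k_j))$ belonging to $p$ and $q=\mu-\bar p$ is therefore square and invertible for every $y\in U$. Number the $k_j$ so that $k_j$ belongs to $\mu-\bar p_j$.

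\textbf{Step 2.}\enspace By Proposition~\ref{pair},
\[
 [\omega\Phi_if,\omega\Psi_{k_j}\psi]_A=(f,G_{ij}\psi)
\]
with differential operators $G_{ij}$ on $U$, and $G_{ij}=0$ unless $p_j-p_i\in\N_0$. Thus $G$ is block triangular. By Step~1, its diagonal blocks are invertible matrix functions. A finite Neumann series shows that $G^{-1}$ is again a matrix of differential operators. The operators $\Psi_j=\sum_i\Psi_{k_i}\circ(G^{-1})_{ij}$ satisfy \eqref{conj}.

\textbf{Step 3.}\enspace Let $w$ be as in Proposition~\ref{expand}. Since $G$ is invertible, there are $\psi_j\in\cD'(U)$ with $w-\omega\sum\Psi_j\psi_j\in\cW^{\mu,\mu-2r}$. By \eqref{parts} with $\beta=4r$, this remainder pairs to zero with $\omega\Phi_if$. Hence
\[
 [\omega\Phi_if,w]_A=(f,\psi_i).
\]
This identity shows that the $\psi_i$ are unique.

For $v\in D(A^*_{\max})$, we may take $w=\omega v$ by \eqref{ell}, and $(1-\omega)v$ does not contribute to the form. This proves the expansion and \eqref{green}. If $\Psi'_j$ is another family satisfying \eqref{conj}, then $w=\omega(\Psi_j-\Psi_j')\psi$ has vanishing coefficients. So it is $O(t^{\mu-2r})$.

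\textbf{Step 4.}\enspace In \eqref{res} we have $\overline{q-\zeta}=-(p-z)$. Thus replacing $k$ by $(q-\zeta)k$ has the opposite effect to replacing $h$ by $(p-z)h$. By \eqref{T},
\begin{equation}\label{skew}
 [\omega T\Phi_hf,\omega\Psi_k\psi]_A+[\omega\Phi_hf,\omega T\Psi_k\psi]_A=0
\end{equation}
for all $h$ and $k$. This implies (b).
\end{proof}

\section{The minimal domain}\label{s4}

We shall use that the graph of $A_{\min}$ is weakly closed. Thus, if $u_R\in D(A_{\min})$, $u_R\to u$ in $L^2$, and $Au_R$ is bounded in $L^2$, then $u\in D(A_{\min})$.

\subsection{A convolution kernel}

Fix a chart. Put $s=-\log t$ and $I(y,\zeta)=P_0(y,\mu-\zeta)$, so that $t^{-\mu}P_0t^\mu=I(y,\partial_s)$. In this subsection and the next, a hat denotes the Laplace transform $\int e^{-s\zeta}(\cdot)\,ds$. Convolution $*$ is taken in $s$.

\begin{lemma}\label{filter}
There are $n\in\N$ and $C>0$ with the following property. For each $R\ge1/r$ there is a scalar function $\kappa_R(y,s)$, supported in $R\le s\le2nR$, such that:

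\textup{(i)} $|\kappa_R|\le C/R$ and $|\kappa_R(y,s)-\kappa_R(y',s)|\le C|y-y'|^{1/n}$.

\textup{(ii)} $(1+\hat\kappa_R(y,\zeta))I(y,\zeta)^{-1}$ is holomorphic for $|\Re\zeta|<1/(2R)$. There its norm in $C^{1/n}\bigl(U;\mathcal L(L^2(Z),H^\mu_\zeta(Z))\bigr)$ is at most $CR^{n+1}$.
\end{lemma}

\begin{proof}
Multiply the polynomials $\Delta_p(y,\mu-\zeta)$ with $\Re p=\mu$, include an extra factor $\zeta$, and normalize. We obtain $\Delta(y,\zeta)=\prod_{j=1}^n(\zeta-\xi_j(y))$ with $n\ge1$, smooth in $y$. The function $\Delta I^{-1}$ is holomorphic for $|\Re\zeta|\le r$, and there its $C^1$--norm in $y$ is $O(\langle\zeta\rangle^n)$.

The roots $\xi_j$ are bounded. By Ostrowski's theorem \cite[Appendix A]{Os}, the roots at two points $y,y'$ can be matched so that $|\xi_j(y)-\xi_j(y')|\le C|y-y'|^{1/n}$.

Take $\varphi\in C_c^\infty(1,2)$ with $\int\varphi=1$, and $\chi\in C_c^\infty(-2,2)$ with $\chi=1$ on $[-1,1]$. For $\xi\in\C$ put
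\[
 \varphi_R(s,\xi)=\chi(R\Re\xi)\,R^{-1}\varphi(s/R)\,e^{\xi s}.
\]
Then $|\varphi_R|\le C/R$, $|\nabla_\xi\varphi_R|\le C$, and $\|\varphi_R\|_{L^1(ds)}\le C$. Define $\kappa_R$ by
\[
 1+\hat\kappa_R(y,\zeta)=\prod_{j=1}^n\bigl(1-\hat\varphi_R(\zeta,\xi_j(y))\bigr).
\]
This expression is symmetric in the roots. The function $\kappa_R$ is a signed sum of convolutions of between $1$ and $n$ kernels $\varphi_R(\cdot,\xi_j)$. This gives the support property and (i).

Next,
\[
 \frac{1+\hat\kappa_R}{\Delta}=\prod_{j=1}^nR\,g(R\zeta,R\xi_j),\qquad
 g(\zeta,\xi)=\frac{1-\chi(\Re\xi)\hat\varphi(\zeta-\xi)}{\zeta-\xi}.
\]
Let $|\Re\zeta|\le1/2$. If $|\zeta-\xi|<1/2$, then $\chi(\Re\xi)=1$, and the singularity of $g$ is removable because $\hat\varphi(0)=1$. Moreover, $\hat\varphi$ and $\hat\varphi'$ are bounded on vertical strips. Hence $|g|+|\nabla_\xi g|\le C\langle\zeta-\xi\rangle^{-1}$. It follows that $(1+\hat\kappa_R)/\Delta$ has $C^{1/n}$--norm at most $CR^{n+1}\langle\zeta\rangle^{-n}$ for $|\Re\zeta|<1/(2R)$. Multiplying by $\Delta I^{-1}$ proves (ii).
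\end{proof}

\subsection{Approximation}

\begin{proof}[Proof of Theorem~\ref{min}\,(a)]
\textbf{Step 1.}\enspace Let $u\in D(A_{\max})\cap t^{\mu-0}L^2$. By \eqref{ell}, $u\in t^\gamma H^\mu_e$ for all $\gamma<\mu$. For a smooth function $\chi$ on $Y$, the commutator $[A,\omega\chi]$ maps $t^\gamma H^\mu_e$ to $t^{\gamma+1-\mu}L^2$. So $\omega\chi u$ satisfies the same hypotheses as $u$. Also $(1-\omega)u\in D(A_{\min})$. We may therefore assume that $u$ is supported in $t\le3/4$, over a compact subset of a chart.

Put $V=t^{-\mu}u$ and $F=Au$, and write $t^{-\mu}Pt^\mu=I+B$. Then $B$ is a sum of terms \eqref{rest}, and
\[
 IV=F-G,\qquad G=BV,\qquad e^{-\eps s}V\in H^\mu_e\quad\text{for all }\eps>0 .
\]
Let $\nu(s)$ be the sum of the $L^2(U\times Z)$--norms, at level $s$, of the derivatives of $V$ occurring in the $H^\mu_e$--norm. Then $G(s)$ has norm at most $C\nu(s)$ in $L^2_y$. By \eqref{rest}, it has norm at most $Ce^{-s}\nu(s)$ in $H_y^{-1}$. Fix $\sigma=1/(8n+4)$. By interpolation, $\|G(s)\|_{H_y^{-\sigma}}\le Ce^{-\sigma s}\nu(s)$. Hence
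\begin{equation}\label{G}
 G\in(L^1\cap L^2)\bigl(ds;H_y^{-\sigma}(L^2(Z))\bigr).
\end{equation}

\textbf{Step 2.}\enspace Put $W=V+\kappa_R*V$. The convolution commutes with $I$, so
\[
 IW=(F-G)+\kappa_R*(F-G).
\]
On a line $\Re\zeta=\eps\in(0,1/(2R))$ we have $\hat W=(1+\hat\kappa_R)I^{-1}(\hat F-\hat G)$. Since $2\sigma\le1/n$, Lemma~\ref{filter}\,(ii) bounds this multiplier on $H_y^{-\sigma}$ by $CR^{n+1}$. Apply Plancherel's theorem, use \eqref{G}, and let $\eps\to0$. We obtain
\begin{equation}\label{W}
 \|W\|_{H_y^{-\sigma}(H^\mu_b)}\le CR^{n+1}.
\end{equation}

Put $\lambda=R^{2n+2}$, $J=J_\lambda$, and $u_R=t^\mu JW$. By \eqref{W}, and since $t\le1$ on the support, $u_R\in t^\mu H^\mu_e\subseteq D(A_{\min})$. Because $\int e^{-s}|\kappa_R|\,ds\le Ce^{-R}$ uniformly in $y$, we have $u_R\to u$ in $L^2$ as $R\to\infty$.

\textbf{Step 3.}\enspace It remains to bound in $L^2$ the five terms of
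\begin{align*}
 Au_R=(I+B)JW={}&J(F+\kappa_R*F)-J(\kappa_R*G)+[I,J]W\\
 &+[B,J]V+BJ(\kappa_R*V).
\end{align*}

The first term is at most $C\|F\|$, since $\int|\kappa_R|\,ds\le C$.

For the second, Lemma~\ref{filter}\,(i) gives $\|\kappa_R(\cdot,s)\|_{C^{2\sigma}}\le CR^{-1+2n\sigma}$, and $s$ ranges over an interval of length $O(R)$. By \eqref{fried}, \eqref{G}, and Young's inequality, the term is at most
\[
 C\lambda^\sigma R^{-1/2+2n\sigma}=CR^{(4n+2)\sigma-1/2}=C .
\]

The third term is at most $C\lambda^{\sigma-1}R^{n+1}\le C$, by \eqref{fried} and \eqref{W}.

The fourth is a sum of terms $[a,J]D_y^\beta\,t(t\partial_t)^j(tD_y)^\alpha V$ with $|\beta|\le1$. These are bounded by \eqref{fried} with exponent $1$, because $tV\in H^\mu_e$.

Finally, $B$ carries a factor $t=e^{-s}$, and $J$ absorbs the $y$--derivatives at a cost $C\lambda^\mu$. So the fifth term is at most
\[
 C\lambda^\mu\|e^{-s}(\kappa_R*V)\|_{L^2_y(H^\mu_b)}\le C\lambda^\mu e^{-R}.
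\]
Hence $Au_R$ is bounded, and $u\in D(A_{\min})$.
\end{proof}

\subsection{Regularity}

\begin{proposition}\label{reg}
Let $A$ satisfy \textup{(N)}, let $(y_0,r,U)$ be a chart, and put $\gamma=\mu-2r$. If $u\in D(A_{\max})$ and $u=O(t^\gamma)$ over $U$, then $t^{-\gamma}u$ is square integrable near the fibre over $y_0$.
\end{proposition}

\begin{proof}
For $d=0$ there is nothing to prove, so let $d>0$.

\textbf{Step 1.}\enspace We claim that
\begin{equation}\label{normal}
 \|w\|_{\cK^\gamma}\le C\|t^{-\gamma}P_\wedge(y_0,\eta)w\|,\qquad w\in\cK^\gamma,\ |\eta|=1 .
\end{equation}
Otherwise, by compactness of the sphere, there are $\eta$ and unit vectors $w_k\in\cK^\gamma$ such that $t^{-\gamma}P_\wedge w_k\to0$ and $w_k$ converges weakly to some $w$.

Then $P_\wedge w=0$, so $P_0(\omega w)\in t^{\gamma+1}L^2$. No root at $y_0$ has real part in $[\gamma,\mu)$. The Mellin transform therefore gives $\omega w\in t^{\mu-0}L^2$. Elements of $\cK^\gamma$ are square integrable on $t\ge1$, so (N) implies $w=0$.

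By Rellich's theorem, $w_k\to0$ in $H^{\mu-1}_{\mathrm{loc}}$. Since $P_0(y_0,z)$ is invertible on $\Re z=\gamma$,
\[
 \|t^{-\gamma}\omega(t/\eps)w_k\|\le C\|t^{-\gamma}P_0(\omega(t/\eps)w_k)\|\le C\eps+o(1)\qquad(k\to\infty).
\]
On $t\ge1/\eps$, the norm of $t^{-\gamma}w_k$ is at most $C\eps^\mu$. Hence $t^{-\gamma}w_k\to0$ in $L^2$. By \eqref{ell}, $w_k\to0$ in $\cK^\gamma$, a contradiction.

\textbf{Step 2.}\enspace Let $P^\circ$ be $P$ with its coefficients frozen at $(0,y_0)$, acting on $\R_+\times\R^d\times Z$. Dilation in $t$ and Plancherel's theorem in $y$ turn \eqref{normal} into
\begin{equation}\label{apriori}
 \|w\|_{t^\gamma H^\mu_e}\le C\|t^{-\gamma}\tilde Pw\|,\qquad w\in t^\gamma H^\mu_e,
\end{equation}
for $\tilde P=P^\circ$. The estimate persists for $\tilde P=P^\circ+\chi_0(P-P^\circ)$ if the cut-off function $\chi_0(t,y)$ has small support. Fix such a $\chi_0$, equal to $1$ on $[0,t_0]\times U_0$, where $y_0\in U_0\Subset U$.

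\textbf{Step 3.}\enspace Consider the functions $\chi=\omega(t/t_0)\chi_1(y)$ with $\chi_1\in C_c^\infty(U_0)$. Let $(*)_j$ be the statement that $\langle D_y\rangle^{-j}\chi u\in t^\gamma H^\mu_e$ for all such $\chi$. By hypothesis, $(*)_j$ holds for large $j$. We show that $(*)_{j+1}$ implies $(*)_j$ for $j\ge0$.

We have $\tilde P\chi u=\chi Pu+[P,\chi]u$ and $Pu\in t^\mu L^2$. Away from $t=0$, the commutator term is in $L^2$. Near $t=0$ it has the form $tg$, where $g$ and $tD_yg$ lie in $H_y^{-j-1}(t^\gamma L^2)$ by $(*)_{j+1}$. Thus $\tilde P\chi u\in H_y^{-j}(t^\gamma L^2)$.

The operators $\Lambda_\lambda=\langle D_y\rangle^{-j}J_\lambda$ form a bounded family of Fourier multipliers of order $-j$. So their commutators with the coefficients of $\tilde P$ are uniformly bounded from $H_y^{-j-1}$ to $L^2_y$. Applying \eqref{apriori} to $\Lambda_\lambda\chi u$ gives a bound independent of $\lambda$. This proves $(*)_j$, and $(*)_0$ implies the assertion.
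\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{main}\,(c)]
By \eqref{green}, the traces of $v\in D(A^*_{\min})$ vanish. Conversely, let $v\in D(A^*_{\max})$ have vanishing traces. Then $v=O(t^{\mu-2r})$ in every chart.

Suppose first that $A^*$ satisfies (N). Apply Proposition~\ref{reg} to $A^*$. Since $r$ can be taken arbitrarily small at each point and $Y$ is compact, we get $v\in t^{\mu-0}L^2$. Theorem~\ref{min}\,(a) gives $v\in D(A^*_{\min})$.

Now suppose that $\mu=1$ and that $A$ has no root on $\Re z=0$. Then $A^*$ has no root on $\Re z=1$. In a chart, put $w=\omega\chi v$ with $\chi\in C_c^\infty(U)$. As $[A^*,\omega\chi]$ is bounded, $w\in D(A^*_{\max})\subseteq H^1_e$. By \eqref{rest}, $Q_0w\in H_y^{-1}(tL^2)$. Moreover, $w\in\cW^{1,1-2r}$, and $Q_0(y,z)$ is invertible for $1-2r\le\Re z\le1$. Shifting the Mellin contour gives $w\in H_y^{-1}(tH^1_b)$.

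Hence $J_\lambda w\in tH^1_e$. By \eqref{fried}, both $t^{-1}[Q_0,J_\lambda]w$ and $t^{-1}[Q-Q_0,J_\lambda]w$ are bounded in $L^2$. So $w\in D(A^*_{\min})$, and a partition of unity gives $v\in D(A^*_{\min})$.

Finally, let $A_1$ be the closure of $A$ on the span of $C_c^\infty(X^\circ)$ and all $\omega\Phi_if$. By \eqref{green}, its Hilbert space adjoint is $A^*$ on the set of those $v\in D(A^*_{\max})$ whose traces vanish. We have just shown that this is $A^*_{\min}$. Taking adjoints again gives $A_1=A_{\max}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{min}\,(b)]
Let (N) hold and let $u\in D(A_{\min})$. By Theorem~\ref{main}\,(a) for $A^*$, we have $u=O(t^{\mu-2r})$ in every chart. Proposition~\ref{reg} and compactness give $u\in t^{\mu-0}L^2$.

Suppose now that (N) fails, with a solution $w\ne0$ of $P_\wedge(y_0,\eta)w=0$. We may take $y_0=0$ and $|\eta|=1$. By \eqref{ell}, $w\in\cK^\gamma$ for $0\le\gamma<\mu$. Freeze $y=0$ in $I$ and $\kappa_R$, and put
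\[
 V=t^{-\mu}\omega w,\qquad w_R=\omega(t/R)\,w+t^\mu(\kappa_R*V).
\]
Then $IV\in t^{1/2}L^2$ and $IV$ is supported in $t\le1$, so $IV\in(L^1\cap L^2)(ds;L^2(Z))$. As in \eqref{W}, $\|V+\kappa_R*V\|_{H^\mu_b}\le CR^{n+1}$. Therefore $\|w_R\|_{\cK^\mu}\le CR^{n+1}$. Also $\|w_R\|\le C$, and $w_R=w$ for $e^{-R}<t<R/2$. In the identity
\[
 t^{-\mu}P_\wedge w_R=t^{-\mu}[P_\wedge,\omega(t/R)]w+\kappa_R*IV+t^{-\mu}(P_\wedge-P_0)t^\mu(\kappa_R*V),
\]
the three terms have norms $O(R^{-\mu})$, $O(R^{-1/2})$, and $O(e^{-R})$.

Take $0\ne\chi\in C_c^\infty(\R^d)$ and $\lambda=R^{2n+3}$, and set
\[
 u_R=\lambda^{d/4}\chi(\lambda^{1/2}y)\,e^{i\lambda y\eta}\,w_R(\lambda t)\in t^\mu H_e^\mu\subseteq D(A_{\min}).
\]
On the support of $u_R$, the coefficients of $P$ differ from their values at $(0,0)$ by $O(\lambda^{-1/2}+R/\lambda)$. Each derivative $tD_y$ falling on $\chi$ produces a factor $\lambda^{-1/2}(\lambda t)$. Hence
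\[
 \|Au_R\|\le C\lambda^\mu\bigl(R^{-1/2}+(\lambda^{-1/2}+R/\lambda)R^{n+1}\bigr)\le C\lambda^\mu R^{-1/2}.
\]
On the other hand, $\|u_R\|\le C$ and $\|t^{-\gamma}u_R\|\ge c\lambda^\gamma$. So for $\mu-1/(4n+6)<\gamma<\mu$, the graph norm on $D(A_{\min})$ does not dominate the norm of $t^\gamma L^2$. By the closed graph theorem, $D(A_{\min})\not\subseteq t^\gamma L^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(a) For $d=0$, condition (N) is void and each $\Phi_h1$ is a finite sum of terms $t^{p+l}\log^kt$. If $\Re p=\mu$, then $\omega\Phi_h1\in D(A_{\min})$ by Theorem~\ref{min}\,(a). By Theorem~\ref{main}\,(c), the finitely many $\omega\Phi_i1$ with $0<\Re p_i<\mu$ span $D(A_{\max})/D(A_{\min})$. The same holds for $A^*$.

The form is non-degenerate on the two quotients, because the minimal and maximal extensions of $A$ and $A^*$ are adjoint to each other. Together with \eqref{skew}, this shows that $T$ descends to both quotients and is skew-adjoint. It is nilpotent, since a high power of $p-z$ removes the poles in \eqref{Phi}.

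Given a Jordan basis, now written as in \eqref{witt}, there are unique elements $\Psi_j$ with $[T^a\Phi_i,\Psi_j]_A=-\delta_{ij}\delta_{a,m_i-1}$. Skew-adjointness gives \eqref{witt}. By non-degeneracy, the $T^b\Psi_j$ then form a Jordan basis.

(b) Let $p$ be a root at $y_0$ in the open strip. Then $q=\mu-\bar p$ also lies in the open strip. So $\omega\Phi_if\in D(A_{\max})$ and $\omega\Psi_{k_j}g\in D(A^*_{\max})$ for the indices belonging to $p$ and $q$ and for $f,g\in C_c^\infty(U)$. Their pairing is $\int b_y(h_i,k_j)f\bar g\,dy$, which is not always zero. Hence $A_{\min}\ne A_{\max}$.

Conversely, suppose that there is no root in the open strip. Then $\Re p_i=\mu$ in every chart. In the term $l=0$ of \eqref{Phi}, the contour can be moved into $\Re z\ge\mu-\eps$ for any $\eps>0$. The terms with $l\ge1$ are bounded by $Ct^{\mu+1-r}$. So $\omega\Phi_if\in t^{\mu-0}L^2$. Theorems~\ref{min}\,(a) and~\ref{main}\,(c) give $A_{\min}=A_{\max}$.
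\end{proof}

\section{Examples}\label{s5}

In both examples, $Z$ is a point and $Y$ consists of circles. Together they prove Theorem~\ref{counter}.

\subsection{First example}

We work in $L^2(dt\,dy)$, for which the critical strip is $-1/2<\Re z<3/2$. Let $a\in C^\infty(S^1)$ be real, with $|a|\le1/2$ and $a(y)=y$ near $0$. Put $L=\partial_t-2t^{-1}+D_y$ and $B=D_y\,a\,D_y$. On a collar of the boundary of a disc $X$, let
\[
 A=L^*L+B=D_t^2+D_y(1+a)D_y-4t^{-1}D_y+2t^{-2}.
\]
Extend $A$ to $X^\circ$ as a formally self-adjoint operator with positive principal symbol. The indicial roots are $2$ and $-1$, both outside the closed strip. Condition (N) fails at $y=0$, $\eta>0$, with the solution $t^2e^{-t\eta}$.

Let $\zeta=y+it$. For holomorphic $F$,
\[
 L(t^jF(\zeta))=(j-2)t^{j-1}F,\qquad L^*(t^jF(\zeta))=-(j+2)t^{j-1}F-2it^jF'.
\]
Put $u_0=t^2\zeta^{-5/2}$ and $u_1=-\frac58t^4\zeta^{-7/2}$. Then $Lu_0=0$ and $Lu_1=-\frac54t^3\zeta^{-7/2}$. Near the origin,
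\[
 L^*Lu_1=\tfrac{25}4t^2\zeta^{-7/2}-\tfrac{35}4i\,t^3\zeta^{-9/2}=-Bu_0 .
\]
Thus $A(u_0+u_1)=Bu_1$. Both this function and $u_0+u_1$ are $O(|\zeta|^{-1/2})$, hence square integrable near the origin. Let $\chi$ be a real cut-off function of small support, equal to $1$ near the origin. Then $u=\chi(u_0+u_1)\in D(A_{\max})$.

Integrate by parts over $t>\eps$. The operator $B$ produces no boundary term, so
\[
 [u,u]_A=2i\lim_{\eps\to0}\Im\int_{t=\eps}Lu\,\bar u\,dy .
\]
The terms containing $\bar u_1$ or derivatives of $\chi$ contribute $O(\eps)$. Since $\Im(Lu_1\,\bar u_0)=\frac54t^6|\zeta|^{-7}$, we get
\[
 [u,u]_A=2i\cdot\frac54\int_\R(1+y^2)^{-7/2}\,dy=\frac{8i}3\ne0 .
\]
So $A$ is not essentially self-adjoint, although there are no traces at all.

\subsection{Second example}

We work in $L^2(t^{-1}dt\,dy;\C^3\oplus\C^3)$ on $[0,2]\times S^1$. Let
\[
 A=t^{-1}P,\qquad
 P=\begin{pmatrix}t\partial_t-M&-t\partial_y\\ t\partial_y&t\partial_t+1-M\end{pmatrix},\qquad
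 M(y)=\begin{pmatrix}0&1&0\\0&0&1\\y^2&0&0\end{pmatrix}
\]
near $y=0$, with $M$ extended smoothly to $S^1$. This operator is elliptic. At $t=2$ it is an ordinary elliptic operator, and our sections will vanish there. Put $\rho=(t^2+y^2)^{1/2}$, and let $\ell$ denote unspecified powers of $1+|\log t|$. All estimates refer to a neighbourhood of the origin.

Let $p=\rho^{2/3}$, $\mathbf e(p)=(1,p,p^2)$, and $u_0=t^p\mathbf e(p)$. Then $u_0\in L^2$, because $p\ge|y|^{2/3}$ and $\int_{-1}^1|y|^{-2/3}dy<\infty$. We have $(p-M)\mathbf e(p)=(0,0,t^2)$ and $t\partial_tp=\frac23t^2\rho^{-4/3}$. Put $g=(t\partial_t-M)u_0$. It follows that $t^{-1}g$, $\partial_yg$, and $t\partial_y^2u_0$ are all $O(t\rho^{-4/3}\ell)$, and hence lie in $L^2$. For $\tilde u=(u_0,-\frac t2\partial_yu_0)$ we find
\[
 A\tilde u=\Bigl(t^{-1}g+\tfrac t2\partial_y^2u_0,\ -\tfrac12(\partial_yg+M'u_0)\Bigr)\in L^2 .
\]

Next let $c(t)=t^{-M(0)^*}\mathbf e(0)$, a polynomial in $\log t$, and put
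\[
 V=\bigl(t^2\rho^{-3}c(t),\ ty\rho^{-3}c(t)\bigr).
\]
We have $A^*=P^*t^{-1}$ with
\[
 P^*=\begin{pmatrix}-t\partial_t-M^*&-t\partial_y\\ t\partial_y&-t\partial_t+1-M^*\end{pmatrix}.
\]
Direct differentiation gives $P^*V=-(M(y)-M(0))^*V$. Both $V$ and $t\partial_tV$ are $O(t\rho^{-2}\ell)$. So $tV\in L^2$ and $A^*(tV)=O(t\ell)\in L^2$.

With $\chi$ as before, $u=\chi\tilde u\in D(A_{\max})$ and $v=\chi tV\in D(A^*_{\max})$. The norms of $\chi V$ and $t\partial_t(\chi V)$ in $L^1(dy)\subset H_y^{-1}$ are $O(\ell)$. Hence $v=O(t^\gamma)$ for all $\gamma<1$. By the uniqueness in Theorem~\ref{main}\,(a), all traces of $v$ vanish.

On the other hand, $u_0=\mathbf e(0)+O(\rho^{2/3}\ell)$, and $M(0)\mathbf e(0)=0$ gives $\langle\mathbf e(0),c(t)\rangle=1$. Therefore $\langle\tilde u,V\rangle=t^2\rho^{-3}+O(t^2\rho^{-7/3}\ell)$. Integration by parts over $t>\eps$ yields
\[
 [u,v]_A=-\lim_{\eps\to0}\int_{t=\eps}\chi^2\langle\tilde u,V\rangle\,dy=-\int_\R(1+y^2)^{-3/2}\,dy=-2 .
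\]
Thus $v\notin D(A^*_{\min})$.

\end{document}
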